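\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\prob}[3]{\begin{trivlist}\item[]
    #1\\
    \textbf{Input:} #2\\
    \textbf{Output:} #3
\end{trivlist}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Complexity of the Greedoid Tutte Polynomial at Algebraic Points and on Graphs of Large Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knapp and Noble classified the rational points at which the Tutte polynomials of rooted graphs, rooted digraphs and binary greedoids are $\#$P-hard to evaluate. We extend all three classifications to complex algebraic points. For graphs and digraphs we show that every hard point stays hard on subgraphs of the square lattice with maximum degree three. We then determine which points stay hard on every subgraph-closed class in which graphs of large treewidth can be constructed efficiently. For digraphs, the hard points that are lost are exactly those at which $(x-1)y$ is a root of unity other than $1$. For graphs, they are exactly the points of this kind on the line $y=1$.
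\end{abstract}

\section{Introduction}

Gordon and McMahon~\cite{GM} carried the Tutte polynomial over from matroids to greedoids by keeping its expansion in terms of the rank function.

\begin{definition}
If $\Gamma$ is a greedoid on $E$ with rank function $\rho$, then
\[ T(\Gamma;x,y)=\sum_{A\subseteq E}(x-1)^{\rho(E)-\rho(A)}(y-1)^{|A|-\rho(A)}.\]
\end{definition}

In a rooted graph or digraph, $\rho(A)$ counts the vertices, other than the root, that can be reached from the root using edges of $A$. For a connected rooted graph $G$, three evaluations will be particularly relevant.
\begin{itemize}
\item $T(G;1,1)$ counts the spanning trees.
\item $T(G;2,1)$ counts the subtrees containing the root.
\item $T(G;1,2)$ counts the connected spanning subgraphs. More generally, the line $x=1$ gives all-terminal network reliability.
\end{itemize}

Jaeger, Vertigan and Welsh~\cite{JVW} determined the complexity of the ordinary Tutte polynomial at each point with algebraic coordinates. Four of the isolated easy points in their classification are not real. The planar and bipartite planar cases were settled in~\cite{Vertigan,VW}. For greedoids, Knapp and Noble~\cite{KN} dealt with the rational points. Write $H_1$ for the curve $(x-1)(y-1)=1$.

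\begin{theorem}[Knapp, Noble]\label{thm:KN}
Let $(a,b)$ be a rational point. Evaluating the Tutte polynomial at $(a,b)$ is $\#$P-hard
\begin{enumerate}
\item for connected, rooted, planar, bipartite graphs, unless $(a,b)\in H_1$ or $(a,b)=(1,1)$;
\item for root-connected digraphs, unless $(a,b)\in H_1$, $(a,b)=(1,1)$ or $b=0$;
\item for binary greedoids, unless $(a,b)\in H_1$.
\end{enumerate}
In each excluded case there is a polynomial time algorithm.
\end{theorem}

This leaves two questions. The first is what happens at the remaining algebraic points, since Makowsky's Difficult Point Conjecture~\cite{Makowsky}, which motivates Theorem~\ref{thm:KN}, concerns complex evaluations. The second is which graphs are responsible for the hardness. The proofs in~\cite{KN} interpolate by thickening, so they use parallel edges and vertices of unbounded degree, and the result for digraphs does not impose planarity.

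We answer the first question completely, and do so within a very small class. Let $\cL$ be the class of finite subgraphs of the square lattice $\mathbb Z^2$ with maximum degree at most three. Its members are simple, planar and bipartite. The degree bound is best possible, because paths and cycles are easily dealt with.

For the second question, recall that polynomials of this kind can be computed in polynomial time on graphs of bounded treewidth~\cite{CMR}. Following~\cite{ABS,AM}, a class of graphs is \emph{treewidth-constructible} if a member with treewidth at least $k$ can be produced in time polynomial in $k$. One might hope that every hard point stays hard on every subgraph-closed, treewidth-constructible class. This is false, and we find exactly where it fails.

Call $(a,b)$ \emph{periodic} if $(a-1)b$ is a root of unity other than $1$, and call the order of this root the \emph{period}. Let $\cC_m$ be the class of graphs in which every path joining two vertices of degree at least three has length divisible by $m$. This class is subgraph-closed and treewidth-constructible.

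In Section~\ref{sec:graphs} we prove the following result for rooted graphs.

\begin{theorem}\label{thm:graphs}
Let $a$ and $b$ be algebraic numbers with $(a,b)\notin H_1$ and $(a,b)\ne(1,1)$. Consider the problem of evaluating $T(G;a,b)$ for a connected rooted graph $G$.
\begin{enumerate}
\item The problem is $\#$P-hard on $\cL$.
\item If $b\neq 1$ or $(a,b)$ is not periodic, then it is $\#$P-hard, under zero-error randomized reductions, on every subgraph-closed, treewidth-constructible class.
\item If $b=1$ and $(a,b)$ has period $m$, then it has a polynomial time algorithm on $\cC_m$.
\end{enumerate}
\end{theorem}

The only rational point covered by the last part is $(0,1)$. The second part applies, for example, to counting connected spanning subgraphs and to counting subtrees through a given vertex. Section~\ref{sec:digraphs} contains the corresponding result for digraphs, where whole curves of points are lost.

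\begin{theorem}\label{thm:digraphs}
Let $a$ and $b$ be algebraic numbers with $(a,b)\notin H_1$, $(a,b)\ne(1,1)$ and $b\neq0$. Consider the problem of evaluating $T(D;a,b)$ for a root-connected digraph $D$.
\begin{enumerate}
\item The problem is $\#$P-hard on orientations of graphs in $\cL$.
\item If $(a,b)$ is not periodic, then it is $\#$P-hard, under zero-error randomized reductions, on orientations of graphs in any subgraph-closed, treewidth-constructible class.
\item If $(a,b)$ has period $m$, then it has a polynomial time algorithm on orientations of graphs in $\cC_m$.
\end{enumerate}
If $a\ne1$, then the first two parts hold even when $D$ is required to be acyclic. If $a=1$, then there is a polynomial time algorithm for all acyclic $D$.
\end{theorem}

The algorithms in Theorem~\ref{thm:KN} come from closed formulae and the Matrix--Tree theorems, so they apply unchanged at algebraic points. Hence Theorems~\ref{thm:graphs} and~\ref{thm:digraphs} give complete dichotomies, with no new easy points. Randomness is used only to locate a subdivision of a given planar graph. It is unnecessary for explicit classes such as the subgraphs of the hexagonal lattice, or the planar bipartite graphs with maximum degree three and girth at least a fixed number.

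In Section~\ref{sec:gauss} we deduce the third dichotomy. Binary greedoids are the case $\mathbb F=\mathbb F_2$.

\begin{theorem}\label{thm:gauss}
Let $\mathbb F$ be a field and let $a$ and $b$ be algebraic numbers with $(a,b)\notin H_1$. Evaluating at $(a,b)$ the Tutte polynomial of the Gaussian elimination greedoid of a $(0,\pm1)$-matrix over $\mathbb F$ is $\#$P-hard. If $b\ne1$, this remains true for totally unimodular matrices with at most two non-zero entries in each column and at most three in each row. If $b=1$, there is a polynomial time algorithm for totally unimodular matrices.
\end{theorem}

The main difficulty is that large treewidth supplies a subdivision of any planar graph of maximum degree three, but gives no control over the lengths of its paths. Amarilli and Monet~\cite{AM} met the same obstacle when counting weighted matchings. They overcame it by choosing the edge weights, which are part of their input; see also~\cite{ABS,KT}. We have no weights to choose. Instead we work modulo many small primes, a device going back to Valiant~\cite{Valiant}.

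Modulo a prime $p$, a path whose length is a multiple of $p(p-1)$ usually behaves like a contracted edge. Such paths can be found by the pigeonhole principle, in the spirit of Thomassen's theorem on subdivisions with divisible path lengths~\cite{Thomassen}. They allow us to imitate vertices of large degree, and rerouting the other paths supplies edge weights. For digraphs we obtain the weights by attaching small pendant digraphs along each path.

Section~\ref{sec:prelim} collects the background we need. Section~\ref{sec:weighted} introduces weighted forms of the two graph polynomials, and Section~\ref{sec:constructions} gives the two constructions that realize weights inside a given class.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and graph classes}

Graphs may have loops and parallel edges. A graph is \emph{subcubic} if its maximum degree is at most three. A rooted digraph is \emph{root-connected} if every vertex can be reached from the root.

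We call a class $\cC$ \emph{wide} if it is closed under subgraphs and there is a polynomial time algorithm which, given a simple planar subcubic graph $H$, returns a subdivision of $H$ belonging to $\cC$, together with the path representing each edge. Replacing each edge by a path of length $m$ shows that $\cC_m$ is wide. We use the following consequence of the work of Chekuri and Chuzhoy~\cite{CC}, stated in this form in~\cite[Section~2]{AM}.

\begin{theorem}\label{thm:CC}
There are a constant $c$ and a zero-error randomized polynomial time algorithm which, given a simple planar subcubic graph $H$ and a graph $G$ of treewidth at least $|V(H)|^c$, finds a subdivision of $H$ in $G$.
\end{theorem}

So a subgraph-closed, treewidth-constructible class satisfies the definition of a wide class with a zero-error randomized algorithm. We give deterministic reductions for wide classes. Running them with this algorithm proves the statements about treewidth-constructible classes.

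A \emph{visibility representation} of a loopless planar graph draws the vertices as disjoint horizontal segments, called \emph{bars}. It draws each edge as a vertical segment that joins the bars of its ends and meets no other bar. One with polynomially bounded integer coordinates can be found in polynomial time~\cite{RT,TT}. After rescaling, we may move the edges slightly so that no two have the same horizontal coordinate, and make each bar end at its outermost edges. The union of all the segments is then a member of $\cL$. If the original graph is subcubic, this union is a subdivision of it. Hence $\cL$ is wide.

\subsection{Complexity}

From now on $(a,b)$ is a fixed point with algebraic coordinates, and
\[ s=a-1,\qquad \nu=b-1,\qquad \alpha=s\nu,\qquad \lambda=sb.\]
Note that $1-\alpha=a-\lambda$, and that this number is zero precisely on $H_1$. Elements of $\mathbb Q(a,b)$ are written as rational vectors with respect to a fixed basis. All reductions are polynomial time Turing reductions. We study the following two problems.

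\prob{$\pi[\cC,a,b]$}{A connected rooted graph $G$ whose underlying graph is in $\cC$.}{$T(G;a,b)$.}

\prob{$\vec\pi[\cC,a,b]$}{A root-connected digraph $D$ whose underlying graph is in $\cC$.}{$T(D;a,b)$.}

Our reductions start from four known hard problems.

\begin{theorem}\label{thm:known}
Each of the following is $\#$P-hard to compute.
\begin{enumerate}
\item $T(G;1,2)$, for a connected loopless planar graph $G$~\cite{VW}.
\item $T(G;2,1)$, for a connected, rooted, planar, bipartite graph $G$~\cite{KN,Jerrum}.
\item The number of Hamiltonian cycles of a simple planar subcubic graph~\cite{LOT,MIT}.
\item The number of vertex covers of a connected simple planar graph~\cite{Vadhan}.
\end{enumerate}
\end{theorem}

We always assume that these input graphs have at least one edge. If such a graph has at most $n$ vertices and edges in total, then the answer is an integer between $0$ and $2^n$. By the Chinese Remainder Theorem, it is enough to find it modulo $n+1$ distinct primes of size polynomial in $n$.

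\subsection{Reduction modulo primes}

Fix a number $\theta$ with $\theta(\theta-1)=3s$; it is needed only in Proposition~\ref{prop:b=0}. Write $\mathbb Q(a,b,\theta)=\mathbb Q(\omega)$, where $\omega$ is an algebraic integer. Choose a positive even integer $q$ such that $q\lambda\in\mathbb Z[\omega]$ and such that $\mathbb Z[\omega,1/q]$ contains $a$, $b$, $\theta$ and the inverse of each non-zero number among
\begin{equation}\label{eq:units}
a,\quad b,\quad s,\quad \nu,\quad 1-\alpha,\quad 1-\lambda,\quad \theta-1.
\end{equation}

A prime $p$ is \emph{admissible} if it does not divide $q$ and the minimal polynomial of $\omega$ has a root modulo $p$. Choosing such a root gives a homomorphism $\mathbb Z[\omega,1/q]\to\Fp$, which can be applied to the answers of an oracle for $\pi$ or $\vec\pi$. We use the same symbol for a number and its image. Each non-zero number in~\eqref{eq:units} stays non-zero in $\Fp$.

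For a positive integer $d$, let
\[ S(d)=1+\lambda+\dots+\lambda^{d-1}.\]
An admissible prime $p$ is \emph{bad} for $d$ if $p$ divides $d$, or if $(a,b)$ is not periodic and $S(d)=0$ in $\Fp$. Otherwise it is \emph{good} for $d$.

\begin{lemma}\label{lem:primes}
For each constant $C$ there is a constant $P_0$ with the following property. Let $P\ge\max\{P_0,n^5\}$, and consider at most $2n$ non-empty lists of positive integers not exceeding $P^C$. Then there are at least $n+1$ admissible primes in $(P,2P]$, each of which is good for at least half the entries of every list.
\end{lemma}

\begin{proof}
By the prime ideal theorem (see~\cite{MV}), $\mathbb Q(\omega)$ has $(1+o(1))P/\log P$ prime ideals with norm in $(P,2P]$. All but $O(\sqrt P)$ of them have prime norm, and each prime is the norm of boundedly many. For large $P$ these prime norms are admissible. So $(P,2P]$ contains $\Omega(P/\log P)$ admissible primes.

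We claim that, for large $P$, at most $P^{3/4}$ of them are bad for a given $d\le P^C$. At most $C$ of them divide $d$. This proves the claim if $(a,b)$ is periodic or $\lambda\in\{0,1\}$, so suppose that $\lambda$ is neither zero nor a root of unity.

If $S(d)=0$ in $\Fp$, then the order $j$ of $\lambda$ in $\Fp^*$ divides $d$. Fix $j$. Since $p\equiv1\pmod j$, there are at most $2P/j$ possibilities for $p$. Also $p$ divides the norm of $(q\lambda)^j-q^j$, a non-zero integer of absolute value $2^{O(j)}$, so there are $O(j)$ possibilities. The smaller of these bounds is $O(\sqrt P)$. As $d$ has $P^{o(1)}$ divisors~\cite{MV}, the claim follows.

By double counting, at most $2P^{3/4}$ primes are bad for more than half the entries of a given list. Altogether at most $4nP^{3/4}\le4P^{19/20}$ primes are excluded, which leaves more than $n$ when $P$ is large.
\end{proof}

Such primes can be found by exhaustive search, in time polynomial in $P$ and the total length of the lists.

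\section{Weighted Forms of the Tutte Polynomial}\label{sec:weighted}

A \emph{cluster} of a connected rooted graph $G$ is a connected subgraph containing the root. A cluster $F$ has nullity $\eta(F)=|E(F)|-|V(F)|+1$. Give each edge $e$ a triple of weights $(B_e,S_e,N_e)$ and define
\[ Z(G)=\sum_{F}\nu^{\eta(F)}s^{|V(G)-V(F)|}\prod_{e\notin E(F)}w_e(F),\]
where the sum is over all clusters. Here $w_e(F)$ is $B_e$, $S_e$ or $N_e$ according as both ends, a single end or neither end of $e$ lies in $F$.

Group the subsets $A$ of $E(G)$ by the component $F$ of $(V(G),A)$ that contains the root. Then $A-E(F)$ is an arbitrary set of edges with no end in $F$. It follows that $T(G;a,b)=Z(G)$ when every edge has weights $(1,1,b)$.

For $\ell\geq1$, let $N(\ell)=b\lambda^{\ell-1}$ and
\begin{equation}\label{eq:B}
B(\ell)=\ell+s\sum_{j=1}^{\ell-1}(\ell-j)\lambda^{j-1}=
\begin{cases}
\dfrac{(1-\alpha)\ell-sS(\ell)}{1-\lambda}&\text{if }\lambda\ne1,\\[2ex]
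\ell+s\dbinom{\ell}{2}&\text{if }\lambda=1.
\end{cases}
\end{equation}
We call $(B(\ell),S(\ell),N(\ell))$ the \emph{weights of length $\ell$}.

\begin{lemma}\label{lem:path}
Let $J$ be a subdivision of $G$, with the same root, in which each edge $e$ has length $\ell_e$. Then $T(J;a,b)=Z(G)$, where $e$ has the weights of length $\ell_e$.
\end{lemma}

\begin{proof}
A cluster of $J$ determines a cluster $F$ of $G$ with the same nullity, consisting of the original vertices and the complete paths that it contains. Fix $F$, and consider a path of length $\ell$ representing an edge outside $F$.

If neither end is in $F$, the path contributes $s^{\ell-1}b^\ell=N(\ell)$. If a single end is in $F$, then the last $j$ internal vertices are omitted for some $j$ with $0\le j<\ell$, and this contributes $\lambda^j$. If both ends are in $F$, there are $\ell$ ways to omit one edge and no vertex. For each $j\ge1$ there are also $\ell-j$ ways to omit $j$ consecutive internal vertices, and each contributes $s^jb^{j-1}$.
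\end{proof}

For an admissible prime $p$, put $M_p=p(p-1)$. If $\lambda\ne0$, then in $\Fp$ the weights of length $\ell$ depend only on $\ell$ modulo $M_p$.

\begin{lemma}\label{lem:contract}
Suppose that $b\ne0$ or $a=1$. If a non-loop edge $e$ has the weights of a length divisible by $M_p$, then $Z(G)=Z(G/e)$ in $\Fp$.
\end{lemma}

\begin{proof}
If $a=1$, then only spanning clusters contribute, and $B_e=0$ forces them to contain $e$. Otherwise $\lambda\ne0$ and $e$ has weights $(0,0,1/s)$. A cluster with a non-zero term therefore either contains $e$ or avoids both its ends. In the second case $e$ and its ends contribute $s$, as a single omitted vertex does. In all cases, contracting $e$ preserves the nullity and the remaining factors.
\end{proof}

Let $Z^*(G)$ be the part of the sum $Z(G)$ coming from spanning clusters. It involves only the weights $B_e$. It is unchanged by contracting a non-loop edge with $B_e=0$. It is also unchanged by subdividing an edge $e$ into edges whose $B$-weights sum to $B_e$, since a spanning cluster omits at most one of them. If $B_e=\nu$ for every edge, then
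\begin{equation}\label{eq:span}
Z^*(G)=\nu^{|E(G)|-|V(G)|+1}\,T(G;1,2).
\end{equation}

Now let $D$ be a root-connected digraph. Its \emph{clusters} are the root-connected subdigraphs containing the root, and $\eta$ is defined as before. Give each vertex $v$ a weight $\sigma_v$ and each edge $e$ weights $(U_e,S_e,N_e)$, and define
\[ Z(D)=\sum_F\nu^{\eta(F)}\prod_{v\notin V(F)}\sigma_v\prod_{e\in E(D)}w_e(F).\]
Here $w_e(F)=U_e$ if $e$ is in $F$. Otherwise $w_e(F)$ is $S_e$ if the tail of $e$ is in $F$, and $N_e$ if it is not.

The same grouping as before shows that $T(D;a,b)=Z(D)$ when every vertex has weight $s$ and every edge has weights $(1,1,b)$. By the argument of Lemma~\ref{lem:path}, a directed path of length $\ell$, whose internal vertices have degree two and are not the root, acts as a single edge with weights $(1,S(\ell),N(\ell))$.

\section{Constructions}\label{sec:constructions}

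Our first construction imitates an arbitrary planar graph inside a wide class. An \emph{expansion} of $G$ is obtained by replacing each vertex, of degree $k$ say, by a path on $k$ vertices, each of which receives one of the $k$ incident edge-ends. The edges of these paths are the \emph{new} edges. Contracting them recovers $G$.

\begin{theorem}\label{thm:realize}
Let $\cC$ be wide, let $G$ be a connected planar graph with at least one edge, and let $n\ge|V(G)|+|E(G)|$. In time polynomial in $n$ we can find $n+1$ admissible primes, each greater than $2n+2$ and polynomially bounded in $n$, and for each such prime $p$ positive integers $(c_e)_{e\in E(G)}$, with the following property.

Given any residues $(r_e)_{e\in E(G)}$ modulo $p$, we can construct in polynomial time a graph $J\in\cC$ which is a subdivision of an expansion of $G$, such that
\begin{enumerate}
\item every new edge has length divisible by $M_p$;
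\item every edge $e$ of $G$ has length $\ell_e\ge2$, where $\ell_e\equiv c_e\pmod{p-1}$ and $\ell_e\equiv r_e\pmod p$.
\end{enumerate}
Moreover, if the complex number $\lambda$ is neither zero nor a root of unity, then $\lambda^{c_e}\ne1$ in $\Fp$ for every $e$.
\end{theorem}

\begin{proof}
Fix a plane embedding of $G$ and let $P=\max\{P_0,n^5\}$, where $P_0$ is specified below. We first build a simple planar subcubic graph $H$.

For each vertex of $G$, of degree $k$ say, take a grid with rows $0,\dots,k$ and $4kP^2$ columns. Call row $0$ its \emph{spine}, and call the right-hand ends of the other rows its \emph{ports}. Assign the ports to the edge-ends at the vertex, following their cyclic order. A \emph{diamond} is a copy of $K_4$ with one edge removed, and its \emph{tips} are its vertices of degree two. For each edge of $G$, join its two ports by a chain of $32P^4+1$ diamonds, in which each tip is linked by an edge to a tip of the neighbouring diamond or to a port. Finally, split each vertex of degree four into two adjacent vertices of degree three, preserving planarity. This does not affect the spines, and disjoint paths in a grid give rise to disjoint paths in $H$.

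Construct a subdivision $W\in\cC$ of $H$. From now on, lengths are measured in $W$. They are at most $P^C$ for a constant $C$ depending only on $\cC$, and we take $P_0$ from Lemma~\ref{lem:primes}.

There are four paths between the tips of a diamond. The two that use its middle edge have greater total length than the other two. So the difference between the longest and the shortest of the four, which we call the \emph{gap}, is positive. For each edge of $G$ form two lists: one containing the gap of its first diamond, and one containing the gaps of the others. Apply Lemma~\ref{lem:primes} to these lists, and let $p$ be one of the resulting primes.

Consider the grid of a vertex of degree $k$. It has at least $kM_p$ columns. So there are columns $j_1<\dots<j_k$ whose spine vertices all have the same distance along the spine from its left end, modulo $M_p$. Keep the part of the spine from column $j_1$ to column $j_k$. For each $i$, follow column $j_i$ from the spine to row $k+1-i$, and then follow that row to its port. These $k$ paths are disjoint. Continue through every chain, using a shortest path in each diamond. We obtain a subdivision of an expansion of $G$ satisfying the first condition. Let $c_e$ be the length of the path representing $e$.

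Suppose that $\lambda$ is neither zero nor a root of unity. As $p$ is good for the gap $d$ of the first diamond of $e$, we have $1-\lambda^d=(1-\lambda)S(d)\ne0$ in $\Fp$. So, by changing to a longest path in this diamond if necessary and updating $c_e$, we can ensure that $\lambda^{c_e}\ne1$.

In every case, at least $16P^4\ge M_p^2$ of the other diamonds of $e$ have a gap not divisible by $p$. Among them are $M_p$ diamonds whose gaps are all congruent to the same number $d'$ modulo $M_p$. For $0\le j<p$, changing to a longest path in $j(p-1)$ of these gives
\[\ell_e\equiv c_e+j(p-1)d'\pmod{M_p}.\]
This leaves the residue modulo $p-1$ unchanged, and as $j$ varies it gives every residue modulo $p$.
\end{proof}

\begin{corollary}\label{cor:oracle}
In the setting of Theorem~\ref{thm:realize}, let $G$ be rooted, give each edge $e$ the weights of length $\ell_e$ in $\Fp$, and suppose that $(a,b)\notin H_1$.
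\begin{enumerate}
\item There is a set $Y\subseteq\Fp$ with $|Y|>p/2$ such that, for every $e$, varying $r_e$ makes $B_e$ take every value in $Y$ and does not change $N_e$. If $\lambda\ne1$, then $Y=\Fp$ and $S_e$ does not change either.
\item If $b\ne0$, or $a=1$, or $G$ is subcubic, then $Z(G)$ can be computed in $\Fp$ with one call to an oracle for $\pi[\cC,a,b]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The weight $N_e$ is determined by $c_e$. If $\lambda\ne1$, then so is $S_e$, and~\eqref{eq:B} shows that $B_e$ is a non-constant affine function of $r_e$. If $\lambda=1$, then $s\ne0$ and $B_e$ is a quadratic polynomial in $r_e$ which is the same for all $e$. It takes $(p+1)/2$ values. This proves the first part.

If $b\neq0$ or $a=1$, root $J$ at any vertex of the expansion that comes from the root of $G$. Lemmas~\ref{lem:path} and~\ref{lem:contract} give $T(J;a,b)=Z(G)$ in $\Fp$. Finally, suppose that $b=0$ and $G$ is subcubic. Then $J$ is itself a subdivision of $G$, in which $e$ has length congruent to $r_e$ modulo $p$. The weights of length $\ell$ are now $(a\ell-s,1,0)$, so Lemma~\ref{lem:path} gives the same conclusion.
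\end{proof}

The second construction is for digraphs. For the rest of this section, assume that $\lambda\ne0$ and $(a,b)\notin H_1$. For a root-connected digraph $Q$, let
\[ \kappa=\frac{T(Q;a,b)}{s^{|V(Q)|-1}\,b^{|E(Q)|}}.\]
If $Q$ is attached by its root at a vertex $z$ of another digraph, then it contributes the numerator when $z$ is in the cluster and the denominator when it is not. We fix an acyclic $Q$, called the \emph{tooth}, as follows.
\begin{itemize}
\item If $a\ne0$, it is a single edge. Then $\kappa=a/\lambda=1+(1-\alpha)/\lambda$.
\item If $a=0$ and $b\ne1$, it is a directed path of length two. Then $T(Q;0,b)=b$ and $\kappa=1/b$.
\item If $(a,b)=(0,1)$, it has root $z$ and edges $zu_0$, $u_0u_1$, $u_1u_2$, $u_2u_3$ and $u_0u_3$. Counting its arborescences at $z$ by size gives $\kappa=1-1+2-2+2=2$.
\end{itemize}
In each case $\kappa\notin\{0,1\}$ in $\Fp$ for every admissible prime $p$. The third case occurs only at a periodic point.

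A \emph{wire} is a directed path with marked internal vertices $z_1,\dots,z_K$, with a tooth attached at some of them. Let $d_0,\dots,d_K$ be the lengths of the segments into which the marked vertices divide the path. Put $\epsilon_i=1$ if $z_i$ has a tooth, and $\epsilon_i=0$ otherwise. To an edge with weights $(U,S,N)$, where $U,N\neq0$, we associate the affine map
\[\phi(R)=\frac{UR+S}{N}.\]

\begin{lemma}\label{lem:wire}
In the sum defining $T(\,\cdot\,;a,b)$, a wire acts as a single edge with weights $(U,S,N)$, where $U$ and $N$ are non-zero in $\Fp$. Suppose that $S(d_i)\ne0$ in $\Fp$ for at least $2p$ indices $i$ with $1\le i<K$. Then for any $R,R'\in\Fp$ we can choose the teeth, in polynomial time, so that the map $\phi$ of this edge satisfies $\phi(R)=R'$.
\end{lemma}

\begin{proof}
Consider two edges in series, with weights $(U_1,S_1,N_1)$ and $(U_2,S_2,N_2)$ and maps $\phi_1$ and $\phi_2$. Suppose that their common vertex contributes $\tau$ when it is in the cluster and $\sigma$ when it is not. Together they act as one edge with weights
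\[ (U_1\tau U_2,\; U_1\tau S_2+S_1\sigma N_2,\; N_1\sigma N_2),\]
whose map is $R\mapsto\phi_1\bigl((\tau/\sigma)\phi_2(R)\bigr)$. At $z_i$ both $\tau$ and $\sigma$ are non-zero, and $\tau/\sigma=\kappa^{\epsilon_i}/s$. This proves the first assertion, and shows that
\[ \phi=\psi_0\circ\mu_1\circ\psi_1\circ\dots\circ\mu_K\circ\psi_K,\]
where $\psi_i(R)=(R+S(d_i))/N(d_i)$ and $\mu_i(R)=\kappa^{\epsilon_i}R/s$.

Fix $R$. For $0\le i\le K$, let $X_i\subseteq\Fp$ be the set of values of $s^{-1}(\psi_i\circ\mu_{i+1}\circ\dots\circ\psi_K)(R)$ over all choices of teeth. Then $|X_K|=1$ and
\[ X_{i-1}=s^{-1}\psi_{i-1}(X_i\cup\kappa X_i).\]
This recurrence lets us compute the sets, together with a choice of teeth for each of their elements. It remains to prove that $X_0=\Fp$.

Suppose not. The sizes $|X_i|$ do not decrease as $i$ decreases, so they are all less than $p$. Call $i$ a \emph{growth index} if $|X_{i-1}|>|X_i|$; there are fewer than $p$ of these. If $i\ge 1$ is not a growth index, then $\kappa X_i=X_i$, and since $\kappa\ne1$ the elements of $X_i$ sum to zero. By hypothesis, there is an $i$ with $1\le i<K$ and $S(d_i)\ne0$ such that neither $i$ nor $i+1$ is a growth index. Then $X_i=s^{-1}\psi_i(X_{i+1})$. Summing the elements of both sides gives
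\[0=\frac{|X_{i+1}|\,S(d_i)}{sN(d_i)},\]
which is impossible because $0<|X_{i+1}|<p$.
\end{proof}

\section{Rooted Graphs}\label{sec:graphs}

We start with the algorithm in Theorem~\ref{thm:graphs}. Let $G$ be a connected rooted graph in $\cC_m$. Its \emph{nodes} are the root and the vertices of degree at least three. The edges of $G$ decompose into pendant paths attached at nodes, and \emph{threads}, that is, paths or cycles whose ends are nodes and whose other vertices are not. A thread with distinct ends is \emph{regular} if its length is divisible by $m$, and \emph{irregular} otherwise. An irregular thread must end at the root, and can exist only if the root has degree at most two. So there are at most two irregular threads.

\begin{proposition}\label{prop:easygraph}
If $(a,1)$ has period $m$, then $\pi[\cC_m,a,1]$ has a polynomial time algorithm.
\end{proposition}

\begin{proof}
Let $G'$ be the graph whose vertices are the nodes and whose edges are the threads with distinct ends, weighted as in Lemma~\ref{lem:path}. Each pendant path or closed thread contributes an easily computed factor, which depends only on whether its node lies in the cluster.

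A regular thread has $S_e=0$. So the set $X$ of nodes of a contributing cluster is a union of components of the graph obtained from $G'$ by deleting the irregular threads. There are at most three such components, and $X$ contains the root, so there are at most four choices for $X$. As $\nu=0$, the clusters of $G'$ that contribute for a given $X$ are the spanning trees $F$ of $G'[X]$. Their total contribution is a known factor multiplied by
\[\sum_F\ \prod_{e\in E(G'[X])-E(F)}B_e.\]
The weighted Matrix--Tree theorem evaluates this sum, once any edges with $B_e=0$ have been contracted.
\end{proof}

We turn to the hard points. In the next three propositions, $\cC$ is an arbitrary wide class.

\begin{proposition}\label{prop:generic}
Suppose that $(a,b)\notin H_1$ and $b\ne1$, and that $b\ne0$ or $a=1$. Then $\pi[\cC,a,b]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Let $G_0$ be a connected planar graph, rooted arbitrarily. Form $G_1$ by subdividing each edge once, and form $G$ by adding a loop at every vertex of $G_1$. Apply Corollary~\ref{cor:oracle} to $G$, and let $p$ be one of the primes.

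Since $|Y|>p/2$, every element of $\Fp$ is a sum of two elements of $Y$. So we can arrange that the $B$-weights of the two halves of each edge of $G_0$ sum to $\nu$. Give every loop the $B$-weight $t\in Y$. A vertex and its loop contribute $t+\nu$ if the vertex is in the cluster, and a quantity independent of $t$ otherwise. Hence $Z(G)$ is a polynomial in $t$ of degree at most $|V(G)|$, in which the coefficient of $t^{|V(G)|}$ is $Z^*(G_1)$.

As $|Y|>|V(G)|$, we can find this coefficient by interpolation. By~\eqref{eq:span}, it equals $\nu^{|E(G_0)|-|V(G_0)|+1}T(G_0;1,2)$, and $\nu\ne0$ in $\Fp$. So we obtain $T(G_0;1,2)$ modulo each of the primes, and Theorem~\ref{thm:known} gives the result.
\end{proof}

On the line $y=0$, long paths do not behave like contracted edges unless $x=1$. We deal with the vertices of degree three by a cancellation instead.

\begin{proposition}\label{prop:b=0}
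If $a\notin\{0,1\}$, then $\pi[\cC,a,0]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Here $\nu=-1$. By Corollary~\ref{cor:oracle}, for a connected planar subcubic graph $G$ we can compute $Z(G)$ modulo suitable primes, with weights $(B_e,1,0)$ in which the values $B_e$ are arbitrary. Since $N_e=0$, a contributing cluster cannot omit two adjacent vertices. In particular, a pendant edge and its leaf contribute $1+s=a$ if the vertex of attachment is in the cluster, and $0$ if it is not.

Let $G_0$ be a connected planar graph with all $B$-weights equal to $\nu$. Take a planar expansion of $G_0$ and give its new edges weight $0$. Subdivide each edge twice, giving its weight to the middle piece and weight $0$ to the outer pieces. Root the resulting graph $G_1$ at a subdividing vertex. Then $Z^*(G_1)=Z^*(G_0)$.

Put $\gamma=\theta-1$. This is non-zero because $\theta\gamma=3s\neq0$, so we may set $\beta=-s/\gamma$. Form $G$ from $G_1$ as follows. Attach a pendant edge to each vertex of degree at most two. Replace each vertex of degree three, with neighbours $u_1,u_2,u_3$, by a triangle $z_1z_2z_3$ and edges $z_iu_i$. Give $z_2z_3$ the $B$-weight $\theta$, the other two sides the $B$-weight $0$, and each $z_iu_i$ the $B$-weight $\beta$. The graph $G$ is planar and subcubic.

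Consider one of these six-edge gadgets. A contributing cluster contains $u_1,u_2,u_3$ and omits at most one $z_i$. Its part inside the gadget affects the rest of the sum only through the partition that it induces on $\{u_1,u_2,u_3\}$, provided that we include a factor $\nu$ when it contains the whole triangle. If no $z_i$ is omitted, then $z_1z_2$ and $z_1z_3$ must be present, the edge $z_2z_3$ contributes $\nu+\theta=\gamma$, and at least one edge $z_iu_i$ is present. If $z_i$ is omitted, it contributes $s$, and each of the other two corners must be joined to some $u_j$. This gives the following totals.
\[
\begin{array}{l|ccc}
\text{omitted corner}&\text{all joined}&\text{only $u_i$ separate}&\text{all separate}\\ \hline
\text{none}&\gamma&\gamma\beta\ \text{ for each }i&3\gamma\beta^2\\
z_1&0&s\ \text{ for }i=1&2s\beta+s\theta\\
z_2&0&s\ \text{ for }i=2&2s\beta\\
z_3&0&s\ \text{ for }i=3&2s\beta
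\end{array}
\]
Now $\gamma\beta+s=0$ and
\[3\gamma\beta^2+6s\beta+s\theta=\frac{s(\theta\gamma-3s)}{\gamma}=0.\]
So the gadget always joins $u_1$, $u_2$ and $u_3$, and contributes $\gamma$. In $Z^*(G_1)$, the vertex that it replaces also always joins them, and contributes $1$.

Therefore $Z(G)=a^i\gamma^jZ^*(G_0)$, where $i$ is the number of pendant edges added and $j$ is the number of gadgets. By~\eqref{eq:span} we recover $T(G_0;1,2)$ modulo each prime.
\end{proof}

On the line $y=1$ the spanning clusters can be counted efficiently, so we need a different source of hardness.

\begin{proposition}\label{prop:b=1}
If $a\ne1$ and $(a,1)$ is not periodic, then $\pi[\cC,a,1]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Here $\nu=0$ and $\lambda=s$. If $a=2$, apply Corollary~\ref{cor:oracle} to a connected rooted planar graph $G$ and take every $r_e=1$. All the weights are then $(1,1,1)$, so we obtain $T(G;2,1)$ modulo each prime, and Theorem~\ref{thm:known} applies.

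Otherwise $\lambda$ is neither zero nor a root of unity. Then Theorem~\ref{thm:realize} and Corollary~\ref{cor:oracle} allow arbitrary weights $B_e$, while the weights $S_e$ and $N_e$ are fixed, known and non-zero.

It is $\#$P-hard to count the Hamiltonian paths of a connected simple planar subcubic graph $G_0$ having two vertices of degree one. Indeed, deleting an edge $uv$ from a graph and attaching pendant edges at $u$ and $v$ turns the Hamiltonian cycles through $uv$ into Hamiltonian paths. Summing over all edges $uv$ counts each Hamiltonian cycle once for each of its edges.

Let $L$ be the line graph of $G_0$, rooted at a pendant edge of $G_0$. It is planar because $G_0$ is planar and subcubic. Form $G$ by adding a loop $f_v$ at each vertex $v$ of $L$, and apply Corollary~\ref{cor:oracle} to $G$. Put
\[\gamma_v=sN_{f_v}\prod_{e\in E(L):\,v\in e}S_e\neq0.\]
Set $B_e=0$ for each edge $e$ of $L$, and set $B_{f_v}=t\gamma_v$, where $t\in\Fp$.

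The contributing clusters are induced subtrees of $L$ containing the root. The vertex sets of the induced subtrees of $L$ are precisely the edge sets $X$ of the paths in $G_0$, and the term corresponding to $X$ is a constant multiple of $t^{|X|}$. We have $|X|=|V(G_0)|-1$ precisely when the path is Hamiltonian, and every Hamiltonian path contains the root of $L$. In this case each vertex of $G_0$ meets at most one edge outside $X$, so the vertices of $L$ outside $X$ are pairwise non-adjacent. Each such vertex $v$, together with its loop and its other edges, contributes $\gamma_v$.

Hence the coefficient of $t^{|V(G_0)|-1}$ in $Z(G)$ is $\prod_v\gamma_v$ times the number of Hamiltonian paths of $G_0$. Interpolation gives this number modulo each prime.
\end{proof}

The periodic points of the line $y=1$ remain. In the lattice we have enough control over lengths to deal with them.

\begin{proposition}\label{prop:lattice}
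If $a\ne1$, then $\pi[\cL,a,1]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Let $G_0$ be a connected, rooted, planar, bipartite graph and let $p$ be an admissible prime. Choose $k\in\{1,\dots,p-1\}$ with $k=s$ in $\Fp$, and form $G$ by replacing each edge of $G_0$ by $k$ parallel edges. A subtree of $G_0$ which has $j$ edges and contains the root gives $k^j$ subtrees of $G$, each contributing $s^{|V(G_0)|-1-j}$. So in $\Fp$,
\[T(G;a,1)=s^{|V(G_0)|-1}\,T(G_0;2,1).\]

Take a visibility representation of $G$ as in Section~\ref{sec:prelim} and multiply all coordinates by $M_p$. Raise the bars of one colour class by one unit. Every vertical segment now has length congruent to $\pm1$ modulo $M_p$. Where the residue is $-1$, replace a unit edge in the middle of the segment by the other three sides of a unit square.

The result is a graph $J\in\cL$ which is a subdivision of an expansion of $G$. Modulo $M_p$, its new edges have length $0$ and its other edges have length $1$. By Lemmas~\ref{lem:path} and~\ref{lem:contract}, we have $T(J;a,1)=T(G;a,1)$ in $\Fp$. Lemma~\ref{lem:primes} supplies enough primes to recover $T(G_0;2,1)$.
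\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The point $(0,0)$ lies on $H_1$. So Propositions~\ref{prop:generic}, \ref{prop:b=0} and~\ref{prop:b=1} cover all the points in the second part, which now follows from Theorem~\ref{thm:CC}. As $\cL$ is wide, the same propositions, together with Proposition~\ref{prop:lattice}, prove the first part. The third part is Proposition~\ref{prop:easygraph}.
\end{proof}

\section{Rooted Digraphs}\label{sec:digraphs}

Once more we give the algorithms first. In an acyclic root-connected digraph $D$ with root $r$, a cluster with vertex set $X$ is specified by choosing, for each $v\in X-r$, a non-empty set of edges from $X$ to $v$. Its nullity is the sum of the sizes of these sets, each reduced by one. In particular, writing $d^-(v)$ for the indegree of $v$,
\begin{equation}\label{eq:acyclic}
T(D;1,b)=\prod_{v\ne r}\bigl(1+b+\dots+b^{d^-(v)-1}\bigr).
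\end{equation}

\begin{proposition}\label{prop:easydigraph}
If $(a,b)$ has period $m$, then $\vec\pi[\cC_m,a,b]$ has a polynomial time algorithm.
\end{proposition}

\begin{proof}
We use the nodes and threads of the underlying graph. Only the root can have indegree zero. So each pendant path is directed away from its node, and each thread is either directed from one end to the other or has exactly one internal sink. Pendant paths, closed threads and threads with a sink do not help to reach any node. Each contributes an easily computed factor that depends only on which of its nodes lie in the cluster.

A directed regular thread has $S_e=0$. So we may restrict the sum to clusters which contain every directed regular thread whose tail they contain. Once we decide which of the directed irregular threads lie wholly in such a cluster, its nodes and its complete directed threads between distinct nodes are determined. This leaves at most four terms, each of which is a product of known factors.
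\end{proof}

For the hard points, call a plane rooted digraph \emph{splittable} if every vertex has at most two incoming edges, and these are consecutive in the cyclic order at the vertex. Given such a digraph $D$, form $\widehat D$ by replacing each vertex $v$, of outdegree $k$ say, by a directed path $v_0v_1\dots v_{k+1}$. The incoming edges of $v$ enter $v_0$, and its outgoing edges leave $v_1,\dots,v_k$, one from each, in cyclic order. If $r$ is the root of $D$, then $r_0$ is the root of $\widehat D$. The underlying graph of $\widehat D$ is planar and subcubic. If $D$ is root-connected or acyclic, then so is $\widehat D$.

On the line $x=1$ we use the tailed digons of Knapp and Noble~\cite{KN}, with a separate length for each edge.

\begin{proposition}\label{prop:a=1}
If $\cC$ is wide and $b\notin\{0,1\}$, then $\vec\pi[\cC,1,b]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
As $s=0$, only spanning clusters contribute. The unique edge entering a non-root vertex of indegree one lies in all of them and may be contracted. So $T(\,\cdot\,;1,b)$ is unchanged by subdividing edges and by passing from a splittable digraph $D$ to $\widehat D$. The oracle therefore evaluates $T(D;1,b)$ for every loopless, splittable, root-connected $D$.

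Let $G_0$ be a connected loopless plane graph and let $p$ be an admissible prime. Replace each vertex of degree $k$ by a directed cycle of length $2k$, and each edge by two oppositely directed edges, so that each cycle vertex meets one of the latter. This gives a plane digraph $D_0$ in which every vertex has total degree three. Root it anywhere. Give all vertices weight $0$ and put $U_e=1$ for all $e$. Put $S_e=0$ on the cycles, and $S_e=\nu$ on the other edges. Then $Z(D_0)$ is $\nu^{|E(D_0)|-|V(D_0)|+1}$ times the number of spanning clusters that contain all the cycles.

This number is $2^{|E(G_0)|}T(G_0;1,2)$, by a standard argument from network reliability (see~\cite{Ball}). Keep each edge of $G_0$, or each of the two directed edges replacing it, independently with probability $1/2$. Grow the set of reached vertices of $G_0$ by testing edges from reached to unreached vertices. No edge is tested in both directions, so the probability of reaching every vertex is the same in the two models.

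For each edge $e=uv$ of $D_0$, choose $k=k_e\in\{1,\dots,p\}$ with $k+1=S_e$ in $\Fp$. Replace $e$ by a directed path $u=w_0,w_1,\dots,w_{k+1}=v$, together with the reverse edges $w_{i+1}w_i$ for $1\le i\le k$. Call the result $D_1$.

If a spanning cluster contains this whole path, then the $k$ reverse edges are optional. Otherwise there are $k+1$ choices for the first missing edge $w_jw_{j+1}$. The vertices $w_{j+1},\dots,w_k$ must then be reached backwards from $v$. So $k$ edges of the gadget are forced, one is forbidden and $k$ are optional. Each optional edge contributes $1+\nu=b$. Hence in $\Fp$,
\[T(D_1;1,b)=b^{\sum_ek_e}\,Z(D_0).\]

It remains to draw $D_1$ so that it is splittable. At a vertex $v$ of $D_0$ with indegree two, draw each of the two new edges leaving $v$ next to the original outgoing edge. Along each gadget, draw the reverse edges alternately on the two sides of the path. Then the incoming edges at every vertex are consecutive. So we obtain $T(G_0;1,2)$ modulo $p$, and Lemma~\ref{lem:primes} supplies enough primes.
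\end{proof}

Away from the line $x=1$, wires let us prescribe both edge and vertex weights.

\begin{proposition}\label{prop:dagweights}
Suppose that $\lambda\ne0$ and $(a,b)\notin H_1$. Let $\cC$ be wide, with $\cC=\cL$ if $(a,b)$ is periodic. Let $D$ be a splittable, acyclic, root-connected digraph, and let $n\ge|V(\widehat D)|+|E(\widehat D)|$. In time polynomial in $n$ we can find $n+1$ admissible primes $p>n+1$, polynomially bounded in $n$, with the following property.

For any edge weights $(1,S_e,1)$ with $S_e\in\Fp$, and any vertex weights $\sigma_v\in\Fp^*$, we can compute $Z(D)$ in polynomial time with one call to an oracle for $\vec\pi[\cC,a,b]$ on an acyclic digraph.
\end{proposition}

\begin{proof}
Let $P=\max\{P_0,n^5\}$ and $K=8P+1$. We first find primes $p\in(P,2P]$ and a member of $\cC$ in which every edge of $\widehat D$ can be represented by a wire satisfying the hypothesis of Lemma~\ref{lem:wire}, with any choice of teeth.

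Suppose that $(a,b)$ is not periodic. In the underlying graph of $\widehat D$, subdivide each edge with $K$ marked vertices and attach a path of length two at each of them. Take a subdivision of this graph in $\cC$. The tooth is a path of length at most two, so it is available at each marked vertex as an initial part of the attached path. Apply Lemma~\ref{lem:primes} to the lists $(d_1,\dots,d_{K-1})$ of distances between consecutive marked vertices, one list for each edge. For each resulting prime, at least $4P\ge2p$ entries of every list have $S(d_i)\ne0$.

Suppose instead that $(a,b)$ has period $m$. Take a subdivision of the underlying graph of $\widehat D$ in $\cL$, and multiply its coordinates by $(K+3)(2m+1)$. In the middle of a straight piece of each edge, mark $K$ vertices at intervals of $2m+1$. There is room in the lattice for disjoint teeth, of any of the three kinds, at all the marked vertices. Since $S(2m+1)=1$, any admissible primes in $(P,2P]$ will do.

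Now fix $p$ and the weights, and use Lemma~\ref{lem:wire} to choose the teeth. On a wire representing an edge $e$ of $D$, arrange that $\phi(-S_e)=0$, so that $S/U=S_e$. For each vertex $v$ of $D$, with path $v_0\dots v_{k+1}$, arrange that $\phi(0)=0$ on the first $k$ edges of the path, so that $S=0$ on them. Divide the weights of each of these wires by its weight $U$. This changes the sum by a known non-zero factor.

A contributing cluster now contains either the whole path $v_0\dots v_k$ or none of its vertices. In the second case, these vertices and the edges leaving them, other than $v_kv_{k+1}$, contribute a known non-zero factor $\xi_v$. Let $(U,S,N)$ be the weights of the wire representing $v_kv_{k+1}$. Together with the leaf $v_{k+1}$, it contributes $U+sS$ in the first case and $sN$ in the second. The ratio of these is $\phi(1/s)$. Choose its teeth so that $\phi(1/s)=\xi_v/\sigma_v$. Then $U+sS\ne0$, and after division by $U+sS$ the vertex $v$ contributes $1$ when present and $\sigma_v$ when absent.

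The digraph that we have constructed is acyclic and root-connected, and its underlying graph is in $\cC$. In $\Fp$, its Tutte polynomial at $(a,b)$ is a known non-zero multiple of $Z(D)$.
\end{proof}

Provan~\cite{Provan} showed that two-terminal reliability is hard on planar acyclic digraphs of maximum degree three. We give a direct reduction suited to our weights. As in Lichtenstein's planar formulae~\cite{Lichtenstein}, the task is to link all the variables together without introducing crossings.

\begin{proposition}\label{prop:dag}
Let $(a,b)$ and $\cC$ be as in Proposition~\ref{prop:dagweights}. Then $\vec\pi[\cC,a,b]$ is $\#$P-hard, even for acyclic digraphs.
\end{proposition}

\begin{proof}
We count the vertex covers of a connected simple plane graph $G$. Choose a rooted spanning tree of $G$. Number the edges at each vertex clockwise, starting with the edge to its parent if it has one. Build a digraph $D$ as follows.
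\begin{itemize}
\item For each vertex $v$, of degree $k$ say, take a \emph{hub} $h_v$, \emph{switches} $c_{v,1},\dots,c_{v,2k}$ and \emph{gates} $g_{v,1},\dots,g_{v,2k-1}$. Add an edge from $h_v$ to each of these switches, and edges from $c_{v,j}$ and $c_{v,j+1}$ to $g_{v,j}$.
\item For each edge $e=uv$, numbered $i$ at $u$ and $j$ at $v$, take a sink $t_e$ with edges from $c_{u,2i-1}$ and $c_{v,2j-1}$.
\item If, in addition, $u$ is the parent of $v$, add an edge from $g_{u,2i-1}$ to $h_v$.
\end{itemize}
The root of $D$ is the hub of the root of the tree. Then $D$ is acyclic and root-connected.

The gadget for $v$ can be drawn with
\[h_v,\ c_{v,1},\ g_{v,1},\ c_{v,2},\ \dots,\ g_{v,2k-1},\ c_{v,2k}\]
in clockwise order on its boundary. An edge outside the tree gives one connection between gadgets. A tree edge gives two. In clockwise order, the one through $t_e$ comes first at the parent and second at the child, so they do not cross. Thus $D$ is planar. Every vertex of indegree two has total degree at most three, and no indegree is larger, so $D$ is splittable.

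Set $S_e=0$ on edges entering hubs, $S_e=1$ on edges entering switches, $S_e=-\nu/2$ on edges entering gates, and $S_e=(1-\nu)/2$ on edges entering the vertices $t_e$. Give hubs and switches weight $1$, and give all other vertices weight $t$. Then $Z(D)$ is a polynomial in $t$ of degree less than $|V(D)|$. Proposition~\ref{prop:dagweights} evaluates it at every non-zero $t\in\Fp$, so interpolation gives its value at $t=0$.

When $t=0$, a contributing cluster contains all the gates and all the vertices $t_e$, and consequently all the hubs. Each switch contributes $1$ whether or not it is present. Fix the set of switches that are present. A vertex of indegree two, whose incoming edges have weight $S$, contributes $0$, $1$ or $\nu+2S$ according as none, one or both of its switches are present. The last value is $0$ at a gate and $1$ at $t_e$.

So the gates force the switches present at $v$ to be either exactly the odd-numbered ones or exactly the even-numbered ones. The vertices $t_e$ force the vertices of the first kind to form a vertex cover of $G$. Each vertex cover contributes $1$. We have therefore found their number modulo each prime, and the result follows from Theorem~\ref{thm:known}.
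\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
If $a=1$, then $b\notin\{0,1\}$ and Proposition~\ref{prop:a=1} applies. If $a\ne1$, then $\lambda\ne0$ and Proposition~\ref{prop:dag} applies. Together with Theorem~\ref{thm:CC}, these give all the hardness statements. The algorithms are provided by Proposition~\ref{prop:easydigraph} and Equation~\eqref{eq:acyclic}.
\end{proof}

At the points in the third parts of Theorems~\ref{thm:graphs} and~\ref{thm:digraphs}, the complexity depends on the class: evaluation is hard on $\cL$ and easy on $\cC_m$. We have not characterized the classes on which these points are hard.

\section{Gaussian Elimination Greedoids}\label{sec:gauss}

Let $M$ be a matrix over a field $\mathbb F$, and let $M^{(k)}$ consist of its first $k$ rows. In the \emph{Gaussian elimination greedoid} of $M$, due to Goecke~\cite{Goecke}, a set of $k$ columns is feasible if it gives a non-singular square submatrix of $M^{(k)}$. The rank of a set is the size of its largest feasible subset. If the rows of $M$ are independent, then the sets of full rank are the spanning sets of the column matroid, so the Tutte polynomials of the greedoid and the matroid agree on the line $x=1$.

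No further construction is needed here. A special case of the full rank attachment formula of Knapp and Noble~\cite{KN} takes us from any point outside $H_1$ to the line $x=1$.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $M$ have independent rows, and let $M'$ be the block diagonal matrix with blocks $M$ and $(1)$. Let $A$ be a set of columns of $M$. Adding the new column to $A$ raises its rank precisely when $A$ has full rank in $M$. So the two terms of $T(M';a,b)$ arising from $A$ sum to its term in $T(M;a,b)$ multiplied by $s+1=a$ if $A$ has full rank, and by $s(1+\nu)=\lambda$ if it does not. Hence
\[ T(M';a,b)-\lambda\,T(M;a,b)=(1-\alpha)\,T(M;1,b).\]
As $\alpha\ne1$, two evaluations at $(a,b)$ determine $T(M;1,b)$.

If $b=1$, this is the number of bases of the column matroid. Computing it for $(0,1)$-matrices is $\#$P-hard over every field, by a theorem of Vertigan whose proof appears in the appendix of~\cite{KN}. Deleting redundant rows does not change the matroid.

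If $b\ne1$, let $G$ be a connected rooted graph in $\cL$, and let $M$ be its signed incidence matrix with the row of the root removed. Its rows are independent over $\mathbb F$ and $T(M;1,b)=T(G;1,b)$, which is $\#$P-hard to compute by Theorem~\ref{thm:graphs}. Both $M$ and $M'$ are totally unimodular and satisfy the stated bounds on non-zero entries.

Finally, let $M$ be totally unimodular and let $\rho$ be the rank of its greedoid. By the Cauchy--Binet formula, the number of feasible sets of size $k$ is the integer $f_k=\det\bigl(M^{(k)}(M^{(k)})^{\mathsf T}\bigr)$. So $T(M;a,1)=\sum_{k=0}^{\rho}f_k\,s^{\rho-k}$ can be computed in polynomial time.
\end{proof}

\end{document}
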